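\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\lo}{\hat q^{\mathrm{lo}}}
\newcommand{\up}{\hat q^{\mathrm{up}}}

\begin{document}

\title{Shortest Conformal Prediction Sets for Individual Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how short a distribution-free prediction set for an individual treatment effect can be when neither potential outcome of the test unit is observed. Existing guarantees rest on a union bound over the two arms. We show that the union bound cannot be improved by any fixed prediction band, but that it is not optimal among valid methods. We identify the smallest possible expected length and give a conformal method that has finite-sample coverage and attains this length asymptotically for every distribution of bounded outcomes. For symmetric unimodal noise the problem has an explicit solution: an interval with a uniformly distributed margin, calibrated on clipped scores. With Gaussian noise of equal variance and $90\%$ coverage, the optimal length is $7.01\sigma$, against $7.84\sigma$ for the union bound.
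\end{abstract}

\noindent{\small\textit{Keywords}: Causal inference, conformal prediction, joint mixability, optimal transport, partial identification.}

\section{Introduction}

\subsection{Motivation and Preview of Contributions}

A patient choosing between two treatments cares about the individual effect $D=Y(1)-Y(0)$, which an average effect does not describe. \citet{lei2021} and \citet{kivaranovic2020} showed that conformal prediction yields distribution-free intervals for $D$. For a new patient neither potential outcome is observed, and the available guarantees rely on a union bound. The basic construction predicts each outcome at level $1-\alpha/2$ and subtracts the two intervals. The result is long. Later work has shortened it by making assumptions on the joint distribution of $Y(0)$ and $Y(1)$, which no experiment can check. This leaves a basic question open: without such assumptions, how short can a valid prediction set be, and can the union bound be beaten at all?

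We answer this question for experiments with known assignment probabilities. Every valid fixed band essentially contains a union-bound band (Proposition~\ref{prop:fixed}), so any improvement requires randomization. Allowing it, we identify a length $L^\star$ that no valid method can beat at any sample size, and a valid method that attains it in the limit for all bounded outcomes (Theorem~\ref{thm:universal}). Our main result computes $L^\star$ for symmetric unimodal noise with arbitrary heteroscedasticity. It shows that a simple randomized interval is optimal among all prediction sets, and is strictly shorter than every valid fixed band (Theorem~\ref{thm:explicit}).

The starting point is an idea that \citet{sesia2026} developed for regression with clipped outcomes. They \emph{snap} each prediction set outwards until its coverage of the latent outcome can be read from the observed one, and then calibrate the snapped family directly. A treatment effect is also latent, because each unit reveals only one arm. We construct a snapping map under which the miscoverage of $D$ is bounded by an observable loss, and show that nothing is lost by restricting attention to snapped sets. In the explicit solution, that loss is a clipped nonconformity score.

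\subsection{Related Works}

Besides the basic construction, \citet{lei2021} propose a nested method. Its exact version splits the error budget between two calibration steps, and its inexact version has no guarantee. The conformal meta-learners of \citet{alaa2023} are valid under stochastic dominance conditions, and \citet{bodik2025} constrain the correlation between the potential outcomes. The closest study of limits is \citet{zhang2025}, who characterize valid intervals for binary outcomes and obtain partial results for continuous ones. Effects can also be inferred for units with one observed outcome \citep{lei2021,jin2023}, which is a different problem. To our knowledge, the optimal length for a new unit has not been determined before.

Several of our tools are borrowed. Sharp bounds on the distribution function of $D$ go back to \citet{makarov1982}; see \citet{fan2010}. Transport duality is used for partially identified causal parameters by \citet{ji2023}, and Proposition~\ref{prop:fixed} is an application of the argument of \citet{strassen1965}. Our calibration step is conformal risk control \citep{angelopoulos2024}, and the use of a uniform variable resembles the randomized Markov inequality of \citet{ramdas2023}. Clipped linear dual functions were used for tail probabilities of sums by \citet{embrechts2006}, and shown to be sharp through mixability by \citet{puccetti2013}. Those papers bound the probability of a given event. Here the randomized set itself is optimized.

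\section{Methodology}\label{sec:method}

\subsection{Notation and Problem Statement}

Let $\cX\subseteq\R^d$ be closed, and let the outcome space $\cY$ be $\R$ or $[0,1]$. The triples $(X_i,Y_i(0),Y_i(1))$, $i=1,\ldots,n+1$, are i.i.d.\ from an unknown law $Q$. Given its triple, unit $i$ independently receives treatment $A_i=k\in\{0,1\}$ with known probability $e_k(X_i)\ge\eta>0$. We observe $(X_i,A_i,Y_i)$ for $i\le n$, where $Y_i=Y_i(A_i)$, and the test features $X_{n+1}$. A method may also use an independent training sample of the same kind, and external randomness. It returns a jointly measurable set $\hC(X_{n+1})\subseteq\R$. For $\alpha\in(0,1)$, we call it \emph{valid} if
\[
\Pp\bigl[D_{n+1}\in\hC(X_{n+1})\bigr]\ge1-\alpha\qquad\text{for every }Q .
\]
We measure efficiency by $\E|\hC(X_{n+1})|$, where $|\cdot|$ applied to a set is Lebesgue measure.

The law of the data depends on $Q$ only through $P=(P_0,P_1)$, where $P_k$ is the law of $(X,Y(k))$. We write $\cQ(P)$ for the set of all $Q$ with these two marginals.

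\subsection{Fixed Bands and the Union Bound}

A \emph{fixed band} is a Borel subset of $\cX\times\R$, with sections $C(x)$. It is valid at $P$ if $Q(D\in C(X))\ge1-\alpha$ for all $Q\in\cQ(P)$. The union-bound, or Bonferroni, bands are the difference sets $B_1(x)-B_0(x)$ for which
\begin{equation}\label{eq:bonf}
\Pp[Y(0)\notin B_0(X)]+\Pp[Y(1)\notin B_1(X)]
\end{equation}
is at most $\alpha$. There is essentially no other way to build a valid fixed band. Proofs are collected in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:fixed}
If a fixed band $C$ is valid at $P$, then for every $\epsilon>0$ there are fixed bands $B_0,B_1$ such that $B_1(x)-B_0(x)\subseteq C(x)$ for all $x$ and \eqref{eq:bonf} is at most $\alpha+\epsilon$.
\end{proposition}

If a valid method returns intervals whose endpoints converge in probability to fixed functions of $x$, the closed limiting band is valid at $P$. Proposition~\ref{prop:fixed} therefore limits all such methods, however they are calibrated.

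\subsection{Snapping to an Observable Loss}

A \emph{potential} is a pair $g=(g_0,g_1)$ of Borel functions from $\cX\times\cY$ to $[0,1]$. Its \emph{snapped set} at level $u$ is
\[
C_g(x;u):=\{y_1-y_0:\ g_0(x,y_0)+g_1(x,y_1)<u\}.
\]
Let $U\sim\mathrm{Unif}(0,1)$ be independent of everything else. If $D\notin C_g(X;U)$, then $U\le g_0(X,Y(0))+g_1(X,Y(1))$. Under every $Q\in\cQ(P)$, the miscoverage is thus at most
\begin{equation}\label{eq:risk}
r(g):=\E\,g_0(X,Y(0))+\E\,g_1(X,Y(1))=\E\Bigl[\frac{g_A(X,Y)}{e_A(X)}\Bigr],
\end{equation}
and the last expression involves only observed variables. Indicator potentials give the Bonferroni bands.

Use the training data to choose potentials $g^t$, $t\in[0,t_{\max}]$ with $t_{\max}\le\infty$, that are nonincreasing and right-continuous in $t$, with $g^{t_{\max}}=0$. Define
\begin{equation}\label{eq:that}
Z_i(t):=\frac{g^t_{A_i}(X_i,Y_i)}{e_{A_i}(X_i)},\qquad
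\hat t:=\inf\Bigl\{t:\ \sum_{i=1}^nZ_i(t)+\frac1\eta\le\alpha(n+1)\Bigr\},
\end{equation}
where $\inf\emptyset=t_{\max}$.

\begin{theorem}\label{thm:valid}
Any method whose output contains $C_{g^{\hat t}}(X_{n+1};U)$ is valid.
\end{theorem}

\subsection{Two Implementations: ClipITE and GridITE}

\emph{ClipITE} starts from a pre-trained interval $[\lo_k(x),\up_k(x)]$ for each arm and a margin $\hat b(x)>0$. It takes the score $s_k(x,y)=\max\{\lo_k(x)-y,\ y-\up_k(x)\}$ of \citet{romano2019}, clips it to $[t,t+\hat b(x)]$, and rescales:
\[
g_k^t(x,y):=\min\Bigl\{1,\ \frac{(s_k(x,y)-t)_+}{\hat b(x)}\Bigr\},\qquad t\in[0,\infty].
\]
The output is
\begin{equation}\label{eq:clipite}
\hC(x)=\Bigl[\lo_1(x)-\up_0(x)-2\hat t-U\hat b(x),\ \ \up_1(x)-\lo_0(x)+2\hat t+U\hat b(x)\Bigr].
\end{equation}
This interval contains the snapped set, because $g_0^t+g_1^t<u\le1$ implies $(s_0-t)_++(s_1-t)_+<u\hat b$. Hence ClipITE is valid however poor the fitted models are.

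\emph{GridITE} needs no model and applies when $\cX=[0,1]^d$ and $\cY=[0,1]$. Partition $\cX\times\cY$ into dyadic cubes of side $2^{-j}$, and let $\mathcal G_j$ be the set of potentials that are constant on each cube. Put $\Lambda(g):=\E|C_g(X;U)|$. Let $\hat\Lambda$ and $\hat r$ be the training-sample averages corresponding to $\Lambda$ and to the last expression in \eqref{eq:risk}, with $U$ integrated out. Choose
\[
\hat g\in\arg\min\{\hat\Lambda(g):\ g\in\mathcal G_j,\ \hat r(g)\le\alpha\}.
\]
This is a linear program, since $\E|C_g(x;U)|$ is the integral over $\delta$ of $\max_{y_1-y_0=\delta}(1-g_0(x,y_0)-g_1(x,y_1))_+$. GridITE calibrates $g^t=(1-t)\hat g$, $t\in[0,1]$, by \eqref{eq:that} and returns $C_{g^{\hat t}}(X_{n+1};U)$.

\section{Theoretical Analysis}\label{sec:theory}

Describe a random band by its inclusion probability, a Borel function $f:\cX\times\R\to[0,1]$. Call $f$ \emph{feasible} at level $\alpha$ if $\E_Qf(X,D)\ge1-\alpha$ for all $Q\in\cQ(P)$, and define
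\[
L^\star(P,\alpha):=\inf\Bigl\{\E\int f(X,\delta)\,d\delta:\ f\text{ is feasible at level }\alpha\Bigr\}.
\]
This benchmark is reachable without knowing $P$, and without giving up finite-sample validity.

\begin{theorem}\label{thm:universal}
(i) Every valid method satisfies $\E|\hC(X_{n+1})|\ge L^\star(P,\alpha)$, for all $P$ and all sample sizes.

(ii) Let $\cX=[0,1]^d$ and $\cY=[0,1]$. Run GridITE with $n$ training units, $n$ calibration units, and $j=j_n\to\infty$ such that $2^{j_n(d+1)}=o(n)$. Then it is valid, and $\E|\hC(X_{n+1})|\to L^\star(P,\alpha)$ for every $P$.
\end{theorem}

We now compute $L^\star$ for a class that includes Gaussian, Laplace and Student regression models. The noise may differ between the arms and vary freely with $x$.

\begin{assumption}[Symmetric unimodal noise]\label{ass:sym}
$\cY=\R$, and there are Borel functions $\mu_0,\mu_1$ such that, given $X=x$, the variable $Y(k)-\mu_k(x)$ has a density $p_k(\cdot\mid x)$ that is even, continuous, positive, and nonincreasing on $[0,\infty)$.
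\end{assumption}

Let $S_k(h\mid x):=\Pp[|Y(k)-\mu_k(x)|>h\mid X=x]$. For $\theta=(a_0,a_1,b)\in[0,\infty)^3$, the population version of \eqref{eq:clipite} is the interval
\begin{equation}\label{eq:oracle}
\mu_1(x)-\mu_0(x)\pm(a_0+a_1+Ub).
\end{equation}
Its expected length, and the bound \eqref{eq:risk} on its miscoverage given $X=x$, are
\[
\ell(\theta):=2(a_0+a_1)+b,\qquad R_x(\theta):=\sum_{k=0}^1\int_0^1S_k(a_k+vb\mid x)\,dv .
\]
The case $b=0$ is the union bound. Each $S_k(\cdot\mid x)$ is convex, so $R_x$ is convex. For $\gamma>0$ put
\[
J_x(\gamma):=\min_{\theta\in[0,\infty)^3}\{\gamma\ell(\theta)+R_x(\theta)\}.
\]
Under marginal coverage it can pay to return the empty set. We therefore keep the interval \eqref{eq:oracle} with probability $\kappa(x)\in[0,1]$, and return the empty set otherwise.

\begin{theorem}\label{thm:explicit}
Under Assumption~\ref{ass:sym}:

(i) Intervals of the form \eqref{eq:oracle} are optimal among all random sets. With the infimum taken over Borel functions $\theta(\cdot)$ and $\kappa(\cdot)$,
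\begin{align}
L^\star(P,\alpha)&=\inf\Bigl\{\E[\kappa(X)\ell(\theta(X))]:\ \E[\kappa(X)\{1-R_X(\theta(X))\}]\ge1-\alpha\Bigr\}\label{eq:primal}\\
&=\max_{\gamma>0}\ \frac{\E\min\{1,J_X(\gamma)\}-\alpha}{\gamma}.\label{eq:dual}
\end{align}

(ii) The infimum of $\E|C(X)|$ over fixed bands that are valid at $P$ is strictly larger than $L^\star(P,\alpha)$.
\end{theorem}

The gain in (ii) has a simple source. Start from a Bonferroni interval, decrease each $a_k$ by $b/2$, and add the margin $Ub$. To first order in $b$ the bound $R_x$ does not change, while the expected length falls by $b$. The harder statement is that no other random set does better. Its proof combines transport duality with the Brunn--Minkowski inequality, and the first-order conditions for $\theta$ turn out to be exactly what a theorem on joint mixability requires.

ClipITE inherits this optimality when its base models are consistent.

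\begin{proposition}\label{prop:clip}
Let Assumption~\ref{ass:sym} hold, with $\E|Y(k)-\mu_k(X)|<\infty$ for $k=0,1$. Let $\theta(\cdot)$ satisfy $b(X)>0$, $\E\ell(\theta(X))<\infty$ and $\E R_X(\theta(X))\le\alpha$. Suppose that $\lo_k(X)$, $\up_k(X)$ and $\hat b(X)$ differ from $\mu_k(X)-a_k(X)$, $\mu_k(X)+a_k(X)$ and $b(X)$ by terms tending to zero in $L^1$ as $n\to\infty$. Then the expected length of ClipITE converges to $\E\ell(\theta(X))$. In particular, it converges to $L^\star(P,\alpha)$ if $\theta(\cdot)$ and $\kappa\equiv1$ attain \eqref{eq:primal}.
\end{proposition}

\section{Numerical Illustration}

Suppose the noise has the same law in both arms and at every $x$, with $S(h)$ the tail probability of its absolute value. By symmetry and convexity, the minimum of $\ell$ subject to $R\le\alpha$ is attained with $a_0=a_1=a$. An interior solution is determined by
\[
\frac1b\int_a^{a+b}S(h)\,dh=\frac\alpha2,\qquad S(a)+3S(a+b)=2\alpha,
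\]
and its multiplier is $\gamma=\{S(a)-S(a+b)\}/(2b)$. If $J(\gamma)=\gamma(4a+b)+\alpha\le1$, then \eqref{eq:dual} gives $L^\star=4a+b$, with $\kappa\equiv1$. For Laplace noise, $S(h)=e^{-h}$, the union bound has length $4\log(2/\alpha)$, and the optimum is shorter by about $1.63$ whenever this condition holds.

Table~\ref{tab:num} lists some values. They are population quantities computed from these equations, not simulation results. The last column is the length available to an oracle who knows that the two noise variables are exact opposites. The optimal length lies strictly between this value and that of the union bound.

\begin{table}[htb]
\centering\small
\caption{Expected lengths for standard Gaussian and standard Laplace noise (rounded).}\label{tab:num}
\begin{tabular}{lccccccc}
\toprule
Noise&$\alpha$&$a$&$b$&$J(\gamma)$&Union bound&$L^\star$&Opposite noise\\
\midrule
Gaussian&0.05&1.66&1.59&0.30&8.97&8.24&7.84\\
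Gaussian&0.10&1.30&1.82&0.47&7.84&7.01&6.58\\
Laplace&0.05&2.38&3.59&0.21&14.76&13.12&11.98\\
Laplace&0.10&1.69&3.59&0.36&11.98&10.35&9.21\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

The union bound is the right answer for fixed bands and is suboptimal for randomized ones. In the examples above, randomizing the margin saves between $8\%$ and $14\%$ of the length. Any method whose expected length is below $L^\star$ must under-cover for some joint law that produces exactly the same data.

Some limitations remain. We assume known assignment probabilities. The universal result concerns bounded outcomes and gives no rate, and GridITE is practical only in low dimension. As in \citet{sesia2026}, optimizing under marginal coverage moves errors between regions of the feature space. A user who wants even coverage can instead choose the inputs of ClipITE by solving the problem at each $x$ separately, which is Theorem~\ref{thm:explicit} with $X$ constant. An explicit solution for skewed noise is a natural next question.

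\appendix
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{A\arabic{theorem}}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

\section{Auxiliary Results and Proofs}\label{app:proofs}

\subsection{Auxiliary Results}

We use three known results.
\begin{itemize}
\item[(K)] \emph{Duality} \citep{kellerer1984}. Let $m_0,m_1$ be Borel probability measures on Polish spaces, and let $h$ be a bounded Borel function on their product. The supremum of $\int h\,d\pi$ over couplings $\pi$ equals the infimum of $\int g_0\,dm_0+\int g_1\,dm_1$ over integrable Borel functions with $h(z_0,z_1)\le g_0(z_0)+g_1(z_1)$ everywhere.
\item[(W)] \emph{Joint mixability} \citep[Theorem~3.2]{wang2016}. Consider finitely many distributions with nonincreasing densities on their supports $[l_i,u_i]$, and means $m_i$. They admit a coupling with constant sum if and only if
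\[
\textstyle\sum_il_i+\max_i(u_i-l_i)\le\sum_im_i\le\sum_iu_i-\max_i(u_i-l_i).
\]
\item[(B)] \emph{Brunn--Minkowski on the line.} If $B_0,B_1\subseteq\R$ are nonempty Borel sets, every Borel set containing $B_1-B_0$ has measure at least $|B_0|+|B_1|$.
\end{itemize}

The first lemma shows that snapping loses nothing.

\begin{lemma}\label{lem:dual}
If $f$ is feasible at level $\alpha$ and $\epsilon>0$, there is a potential $g$ with $r(g)\le\alpha+\epsilon$ and
\begin{equation}\label{eq:dom}
1-f(x,y_1-y_0)\le g_0(x,y_0)+g_1(x,y_1)\qquad\text{for all }x,y_0,y_1 .
\end{equation}
\end{lemma}

The next two lemmas are stated under Assumption~\ref{ass:sym} for a fixed $x$, which we drop from the notation.

\begin{lemma}\label{lem:kkt}
Suppose $J(\gamma)\le1$, and let $\theta=(a_0,a_1,b)$ be any minimizer of $\gamma\ell+R$. Then $a_0,a_1,b>0$. The functions $\nu_k(v):=p_k(a_k+vb)/\gamma$ are probability densities on $[0,1]$, and there is a pair $(V_0,V_1)$ with these marginal densities such that $V_0+V_1\sim\mathrm{Unif}(0,1)$.\end{lemma}

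\begin{lemma}\label{lem:key}
Let $f,g_0,g_1:\R\to[0,1]$ be Borel functions with $1-f(y_1-y_0)\le g_0(y_0)+g_1(y_1)$ everywhere. For every $\gamma>0$,
\begin{equation}\label{eq:key}
\gamma\int f(\delta)\,d\delta+\E g_0(Y(0))+\E g_1(Y(1))\ge\min\{1,J(\gamma)\}.
\end{equation}
\end{lemma}

\subsection{Proofs for Section~\ref{sec:method}}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Apply Lemma~\ref{lem:dual} to the indicator of $C$. For $v\in(0,1)$ put $B_0(x)=\{y:g_0(x,y)<v\}$ and $B_1(x)=\{y:g_1(x,y)<1-v\}$. By \eqref{eq:dom}, $B_1(x)-B_0(x)\subseteq C(x)$. The integral of \eqref{eq:bonf} over $v$ equals $r(g)\le\alpha+\epsilon$, so some $v$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Condition on the training data. Assign a fictitious treatment $A_{n+1}$ to the test unit according to the design, so that $Z_1(\cdot),\ldots,Z_{n+1}(\cdot)$ are i.i.d. Since $\hat t$ is independent of the test unit and of $U$, the bound \eqref{eq:risk} shows that the miscoverage is at most $\E Z_{n+1}(\hat t)$.

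Let $t'=\inf\{t:\sum_{i\le n+1}Z_i(t)\le\alpha(n+1)\}$. The set contains $t_{\max}$, and by right-continuity it contains $t'$. Since $Z_{n+1}\le1/\eta$, we have $t'\le\hat t$. As $t'$ is symmetric in the $n+1$ units,
\[
\E Z_{n+1}(\hat t)\le\E Z_{n+1}(t')=\frac1{n+1}\,\E\sum_{i=1}^{n+1}Z_i(t')\le\alpha .\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:theory}}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
(i) Put $f(x,\delta)=\Pp[\delta\in\hC(x)]$, where the probability is over the data and the external randomness. This function is the same for all $Q\in\cQ(P)$. The coverage under $Q$ is $\E_Qf(X,D)$, so $f$ is feasible. By Tonelli's theorem the expected length is $\E\int f(X,\delta)\,d\delta$.

(ii) Validity follows from Theorem~\ref{thm:valid}. By (i), it remains to bound the limiting length from above.

\emph{Step 1: approximation on the grid.} The map $\alpha\mapsto L^\star(P,\alpha)$ is finite, and it is convex because feasible functions can be mixed. It is therefore continuous on $(0,1)$. Fix $\epsilon\in(0,\alpha/3)$ and choose $f$, feasible at level $\alpha-3\epsilon$, with $\E\int f\le L^\star(P,\alpha-3\epsilon)+\epsilon$. Lemma~\ref{lem:dual} gives a potential satisfying \eqref{eq:dom} with risk at most $\alpha-2\epsilon$. By the Vitali--Carath\'eodory theorem we can increase it to a lower semicontinuous potential $g$ with $r(g)\le\alpha-\epsilon$. It still satisfies \eqref{eq:dom}.

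Define $g^{(j)}\in\mathcal G_j$ by replacing each $g_k$ with its infimum over each cube. Then $r(g^{(j)})\le\alpha-\epsilon$, and the sets $C_{g^{(j)}}(x;u)\subseteq[-1,1]$ decrease in $j$. Suppose $\delta$ belongs to all of them. For each $j$ there are then $y_0^j,y_1^j\in[0,1]$ with $y_1^j-y_0^j=\delta$, and points $z_k^j$ in the same cube as $(x,y_k^j)$, such that $g_0(z_0^j)+g_1(z_1^j)<u$. Along a subsequence, $z_k^j\to(x,y_k)$ with $y_1-y_0=\delta$. Lower semicontinuity gives $g_0(x,y_0)+g_1(x,y_1)\le u$, so $f(x,\delta)\ge1-u$. By dominated convergence,
\[
\lim_j\Lambda(g^{(j)})\le\E\int_0^1|\{\delta:f(X,\delta)\ge1-u\}|\,du=\E\int f(X,\delta)\,d\delta .
\]

\emph{Step 2: estimation.} There are $M=2^{j(d+1)}$ cubes. The weighted training frequency of a cube $H$ in arm $k$ has mean $P_k(H)$ and variance at most $P_k(H)/(\eta n)$. Also, $\E|C_g(x;U)|$ is at most $2$ and is constant on the dyadic cells of $\cX$. Summing over cells and using the Cauchy--Schwarz inequality,
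\[
\E\sup_{g\in\mathcal G_j}|\hat r(g)-r(g)|\le2\sqrt{M/(\eta n)}\to0,\qquad
\E\sup_{g\in\mathcal G_j}|\hat\Lambda(g)-\Lambda(g)|\le2\sqrt{M/n}\to0 .
\]
Thus $\hat r(g^{(j_n)})\le\alpha$ with probability tending to one. It follows that
\[
r(\hat g)\le\alpha+o_P(1),\qquad \Lambda(\hat g)\le L^\star(P,\alpha-3\epsilon)+\epsilon+o_P(1).
\]

\emph{Step 3: calibration.} Given $\hat g$, the variables $Z_i(t)$ are i.i.d., bounded by $1/\eta$, and have mean $(1-t)r(\hat g)$. For every fixed $t>0$, Chebyshev's inequality gives $\Pp[\hat t>t]\to0$. For $t<1$ we have $C_{(1-t)g}(x;u)=C_g(x;u/(1-t))\subseteq[-1,1]$, so $\Lambda((1-t)g)\le\Lambda(g)+2t$. This last inequality is trivial for $t=1$. By bounded convergence,
\[
\limsup_n\E|\hC(X_{n+1})|\le L^\star(P,\alpha-3\epsilon)+\epsilon .
\]
Now let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Write $L^{\mathrm r}$ for the infimum in \eqref{eq:primal} and $F(\gamma)$ for the ratio in \eqref{eq:dual}. Each $J_x$ is concave, hence continuous on $(0,\infty)$, with limits $0$ at zero and $2$ at infinity. So $F$ is continuous, negative near zero, positive for large $\gamma$, and tends to zero at infinity. It therefore has a maximizer $\gamma^\star$.

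(i) Every pair $(\kappa,\theta)$ admissible in \eqref{eq:primal} defines a feasible random band, so $L^\star\le L^{\mathrm r}$.

Next we show that $L^{\mathrm r}=F(\gamma^\star)$. In the variables $(\kappa,\kappa\theta)$, the length $\E[\kappa\ell(\theta)]$ is linear. The risk $\E[1-\kappa+\kappa R_X(\theta)]$ is convex, because $\kappa R_x(\theta)$ is the perspective of a convex function. A large constant $\theta$ with $\kappa\equiv1$ has finite length and risk below $\alpha$. Lagrange duality for a single convex constraint gives
\[
L^{\mathrm r}=\sup_{\lambda\ge0}\ \inf_{\kappa,\theta}\Bigl\{\E[\kappa\ell(\theta)]+\lambda\bigl(\E[1-\kappa+\kappa R_X(\theta)]-\alpha\bigr)\Bigr\}.
\]
For $\lambda=0$ the infimum is zero. For $\lambda=1/\gamma$ it can be taken separately at each $x$, over a countable dense set of values of $\theta$, and it equals $F(\gamma)$. Thus $L^{\mathrm r}=F(\gamma^\star)$.

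Finally, let $f$ be feasible and take $g$ from Lemma~\ref{lem:dual}. Apply Lemma~\ref{lem:key} at each $x$ and average over $X$:
\[
\gamma^\star\,\E\int f(X,\delta)\,d\delta+\alpha+\epsilon\ge\E\min\{1,J_X(\gamma^\star)\}.
\]
Letting $\epsilon\downarrow0$ gives $L^\star\ge F(\gamma^\star)$.

(ii) Let $J^0_x(\gamma)$ be the minimum of $\gamma\ell+R_x$ subject to $b=0$. Let $C$ be valid at $P$, take $B_0,B_1$ from Proposition~\ref{prop:fixed}, and put $h_k(x)=|B_k(x)|/2$. By Assumption~\ref{ass:sym}, $\Pp[Y(k)\notin B_k(x)\mid X=x]\ge S_k(h_k(x)\mid x)$. If both sets are nonempty, (B) gives $|C(x)|\ge2h_0(x)+2h_1(x)$. If one is empty, its miscoverage is one. Averaging over $X$ and letting $\epsilon\downarrow0$,
\begin{equation}\label{eq:fixedlb}
\E|C(X)|\ge\frac{\E\min\{1,J^0_X(\gamma)\}-\alpha}{\gamma}\qquad\text{for every }\gamma>0 .
\end{equation}
Always $J_x^0\ge J_x$, and by Lemma~\ref{lem:kkt} the inequality is strict whenever $J_x(\gamma)\le1$. If $\Pp[J_X(\gamma^\star)<1]>0$, the right side of \eqref{eq:fixedlb} at $\gamma^\star$ therefore exceeds $L^\star$.

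Otherwise $L^\star=(1-\alpha)/\gamma^\star$ and $J^0_X(\gamma^\star)>1$ almost surely. For $s\in(0,1)$ we have $J^0_x(s\gamma^\star)\ge sJ^0_x(\gamma^\star)$, so
\[
1-\E\min\{1,J^0_X(s\gamma^\star)\}\le(1-s)\,\Pp[J^0_X(\gamma^\star)<1/s]=o(1-s)\qquad\text{as }s\uparrow1 .
\]
The right side of \eqref{eq:fixedlb} at $s\gamma^\star$ is then $\{1-\alpha-o(1-s)\}/(s\gamma^\star)$, which exceeds $L^\star$ for $s$ close to one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clip}]
The expected length of \eqref{eq:clipite} is $\E\ell(\theta(X))+4\E\hat t+o(1)$, so it suffices to show that $\E\hat t\to0$. Fix $t>0$. By bounded convergence, $r(g^t)$ converges in probability to $\E R_X(a_0(X)+t,a_1(X)+t,b(X))$. This limit is below $\alpha$ because the densities are positive. Chebyshev's inequality gives $\Pp[\hat t>t]\to0$.

Let $T_i=(s_{A_i}(X_i,Y_i))_+$. Then $Z_i(t)\le\I\{T_i>t\}/\eta\le T_i/(\eta t)$. Hence, once $\alpha(n+1)\ge2/\eta$,
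\[
\hat t\le\frac{2}{\eta\alpha(n+1)}\sum_{i=1}^nT_i .
\]
The average of the $T_i$ is at most the average of the i.i.d.\ integrable variables $|Y_i-\mu_{A_i}(X_i)|$, plus a term tending to zero in $L^1$. So $\hat t$ is uniformly integrable for large $n$, and $\E\hat t\to0$.
\end{proof}

\subsection{Proofs of the Auxiliary Results}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Define $h((x,y_0),(x',y_1))=\I\{x=x'\}\{1-f(x,y_1-y_0)\}$. Let $\pi$ be a coupling of $P_0$ and $P_1$, and let $\pi'$ be its restriction to $\{x=x'\}$. Subtracting the marginals of $\pi'$ from $P_0$ and $P_1$ leaves two measures with the same $x$-marginal. Couple them conditionally independently given $x$, and add $\pi'$. This produces $Q\in\cQ(P)$ with $Q\ge\pi'$. Therefore $\int h\,d\pi\le\E_Q[1-f(X,D)]\le\alpha$.

By (K), there are $g_0,g_1$ whose sum dominates $h$ and whose integrals add up to at most $\alpha+\epsilon$. Since $h\ge0$, we have $\inf g_0+\inf g_1\ge0$. After moving a constant from one function to the other, both are nonnegative. Since $h\le1$, truncating each at one preserves the domination and does not increase the integrals.
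\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
The function $R$ is continuously differentiable on $[0,\infty)^3$, with $S_k'=-2p_k$. A minimizer of $\gamma\ell+R$ satisfies
\begin{align}
\int_0^1p_k(a_k+vb)\,dv&\le\gamma,\quad\text{with equality if }a_k>0,\label{eq:k1}\\
2\sum_{k}\int_0^1v\,p_k(a_k+vb)\,dv&\le\gamma,\quad\text{with equality if }b>0.\label{eq:k2}
\end{align}
Suppose $b=0$. Then $S_0(a_0)+S_1(a_1)\le J(\gamma)\le1$. Since $S_k>0$ and $S_k(0)=1$, both $a_k$ are positive. By \eqref{eq:k1}, $p_k(a_k)=\gamma$, and \eqref{eq:k2} reads $2\gamma\le\gamma$. This is impossible, so $b>0$.

Integration by parts and equality in \eqref{eq:k2} now give
\[
R(\theta)=S_0(a_0+b)+S_1(a_1+b)+\gamma b .
\]
If $a_0=0$, then \eqref{eq:k1} gives $S_0(b)\ge1-2\gamma b$. Hence $J(\gamma)\ge\gamma b+R(\theta)\ge1+S_1(a_1+b)>1$, a contradiction. So $a_0>0$, and likewise $a_1>0$.

All the first-order conditions are thus equalities. They say that $\nu_0$ and $\nu_1$ are probability densities whose means add up to $1/2$. Both are positive and nonincreasing on $[0,1]$, as is the uniform density. The three means add up to one, so the condition in (W) reads $1\le1\le2$. There is therefore a coupling $(V_0,V_1,V_2)$ of the three laws with $V_0+V_1+V_2=1$. The sum $V_0+V_1=1-V_2$ is uniform.
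\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $J(\gamma)>1$, replace $\gamma$ by a smaller value at which $J=1$. Such a value exists because $J$ is continuous and $J(0+)=0$, and the replacement does not increase the left side of \eqref{eq:key}. We may thus assume $J(\gamma)\le1$, and take $\theta$, $\nu_k$ and $(V_0,V_1)$ from Lemma~\ref{lem:kkt}.

Let $c_k=\inf g_k$ and $c=c_0+c_1$. If $c\ge1$, the claim is immediate. Otherwise define, for $v\in(0,1)$,
\[
B_k(v):=\{y:g_k(y)<c_k+(1-c)v\},\qquad h_k(v):=|B_k(v)|/2\in[0,\infty].
\]
These sets are nonempty, and each $h_k$ is nondecreasing.

\emph{Step 1: length.} If $v=v_0+v_1<1$, the hypothesis gives $B_1(v_1)-B_0(v_0)\subseteq\{f>(1-c)(1-v)\}$. By (B), the last set has measure at least $2h_0(v_0)+2h_1(v_1)$. Since $V=V_0+V_1$ is uniform,
\begin{equation}\label{eq:len}
\int f\ge(1-c)\,\E\bigl|\{f>(1-c)(1-V)\}\bigr|\ge2(1-c)\sum_k\int_0^1h_k(v)\nu_k(v)\,dv .
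\end{equation}

\emph{Step 2: risk.} Among sets of measure $2h$, the interval centred at $\mu_k$ has the largest probability under the law of $Y(k)$. Therefore
\begin{equation}\label{eq:rsk}
\E g_k(Y(k))\ge c_k+(1-c)\int_0^1\Pp[Y(k)\notin B_k(v)]\,dv\ge c_k+(1-c)\int_0^1S_k(h_k(v))\,dv .
\end{equation}

\emph{Step 3: combination.} For each $v$, the function $h\mapsto S_k(h)+2\gamma\nu_k(v)h$ is convex. Its derivative $2p_k(a_k+vb)-2p_k(h)$ vanishes at $h=a_k+vb$, which is thus a minimizer. Multiply \eqref{eq:len} by $\gamma$ and add \eqref{eq:rsk} for $k=0,1$. The left side of \eqref{eq:key} is then at least
\begin{align*}
&c+(1-c)\sum_k\int_0^1\bigl\{S_k(a_k+vb)+2\gamma\nu_k(v)(a_k+vb)\bigr\}\,dv\\
&\qquad=c+(1-c)\bigl\{R(\theta)+2\gamma(a_0+a_1+b/2)\bigr\}
=c+(1-c)J(\gamma)\ \ge\ J(\gamma),
\end{align*}
where the first equality uses $\E V_0+\E V_1=1/2$.
\end{proof}

\end{document}
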